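\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cx}{\mathbb{C}}
\newcommand{\reals}{\mathbb{R}}
\DeclareMathOperator{\diag}{Diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On Rivin's inequality for the mean spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\in SL(n,\reals)$, and let $\rho$ denote the spectral radius. We give a
short proof of Rivin's inequality
\[
\int_{O_n}\log\rho(AX)\,dX\geq C_n\log\|A\|
\]
and of its unitary analogue. The proof compares the trace of $AX$ with the
trace of its inverse, and then changes the sign of one row of $X$. It needs
no perturbation theory, treats all $A$ at once, and gives an explicit $C_n$ of
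order $n^{-3/2}$. We also treat the rotation groups, measures other than Haar
measure, and dimension $2$.
\end{abstract}

\maketitle

\section*{Introduction}

Burns, Pugh, Shub and Wilkinson \cite[Question 6.6]{bpsw} raised the following
problem. Throughout, $\rho$ is the spectral radius, $\|\cdot\|$ is the
Euclidean norm or its operator norm, and $dX$ and $du$ are the invariant
probability measures on a compact group and on the unit sphere.

\begin{question}\label{q}
Is there a constant $C_n>0$ such that every $A\in SL(n,\reals)$ satisfies
\[
\int_{O_n}\log\rho(AX)\,dX\geq C_n\int_{\mathbb{S}^{n-1}}\log\|Au\|\,du\,?
\]
\end{question}

Dedieu and Shub \cite{ds} proved the unitary version with constant $1$. For
rotations of the plane the two integrals are equal; see \cite{ds} and Avila and
Bochi \cite{ab}. Rivin \cite{rivin} settled the case $n>2$ by showing more: the
integral on the right can be replaced by $\log\|A\|$, for $O_n$ and also for
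$U_n$. This is much stronger near the identity, where the integral on the right
is only of order $(\log\|A\|)^2$.

Rivin's argument uses Gershgorin disks when $A^*A$ is far from the identity.
Near the identity it uses analytic perturbation of a simple eigenvalue, chosen
according to the parity of $n$. The constant is not estimated. Later Armentano,
Chinta, Sahi and Shub \cite{acss} answered the analogue of Question \ref{q} for
the product of the $k$ largest eigenvalues. For $k=1$ they obtain the lower
bound $\frac1n\int\log^+\|Au\|\,du$, which offers a second route to Rivin's
theorem for $O_n$. Their proof applies the coarea formula to a manifold of
invariant subspaces and estimates the resulting Jacobians.

In this note we prove Rivin's theorem directly, in the following form.

\begin{theorem}\label{main}
Let $n\geq2$. Let $G=O_n$ and $A\in SL(n,\reals)$, or let $G=U_n$ and
$A\in SL(n,\cx)$. Then
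\[
\int_G\log\rho(AX)\,dX\geq\frac{m_G}{2(n-1)}\log\|A\|,
\]
where $m_G=\int_G|x_{11}|\,dX\geq 1/n$, and $x_{ij}$ are the entries of $X$.
\end{theorem}

The failure in dimension $2$ described in \cite{rivin} concerns the group of
rotations. For rotations our argument needs $n>2$, as it must.

\begin{theorem}\label{special}
For $n\geq3$, Theorem \ref{main} holds with $SO_n$ and $SU_n$ in place of $O_n$
and $U_n$, and with the constant $m_G/(4(n-1))$.
\end{theorem}

Since $\|Au\|\leq\|A\|$ on the sphere, Theorem \ref{main} answers Question
\ref{q}. We also recover Rivin's corollary on invariant measures.

\begin{corollary}
Let $n\geq3$, and let $\mu$ be a $\sigma$-finite measure on $SL(n,\reals)$ which
is left or right invariant under $SO_n$. Then
\[
\int\log\rho(A)\,d\mu(A)\geq\frac{1}{4n(n-1)}\int\log\|A\|\,d\mu(A),
\]
and likewise for $SL(n,\cx)$ and $SU_n$.
\end{corollary}

\begin{proof}
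We have $\rho(XA)=\rho(AX)\geq1$. By invariance and Tonelli's theorem, the left
side equals $\iint\log\rho(AX)\,dX\,d\mu(A)$. Apply Theorem \ref{special}.
\end{proof}

The note is arranged as follows. Section \ref{traces} contains one lemma on
traces, and Section \ref{proof} deduces Theorem \ref{main} from it. The other
sections are supplements: Section \ref{rotations} proves Theorem \ref{special},
Section \ref{measures} treats other measures, and Section \ref{two} shows that
our constant is best possible for $O_2$. We make no claim of sharpness for
larger $n$.

The reduction to diagonal $A$ is standard, and is also the first step in
\cite{rivin}. It is classical that $\tr M=\overline{\tr M^{-1}}$ when the
spectrum of $M$ lies on the unit circle; this is one of the relations between
the coefficients of a self-inversive polynomial. Our lemma is a quantitative
form of that fact. We know of no earlier application of it to the present
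problem.

\section{Generalities on traces}\label{traces}

The function $\sinh$ is convex on $[0,\infty)$ and vanishes at $0$. Hence, for
$s,t\geq0$ and $0\leq c\leq1$,
\begin{equation}\label{sinh}
\sinh(ct)\leq c\sinh t,\qquad \sinh s+\sinh t\leq\sinh(s+t).
\end{equation}
For an $n\times n$ complex matrix $M$ with $|\det M|=1$, put
\[
\tau(M)=\tfrac14\left(\tr M-\overline{\tr M^{-1}}\right),\qquad
r(M)=(n-1)\log\rho(M)\geq0.
\]

\begin{lemma}\label{key}
If $|\det M|=1$, then $|\tau(M)|\leq\sinh r(M)$.
\end{lemma}

\begin{proof}
Write the eigenvalues of $M$, with multiplicity, as
$\lambda_j=e^{s_j+i\theta_j}$. Then
$\lambda_j-1/\overline{\lambda_j}=2e^{i\theta_j}\sinh s_j$, so
\[
|\tau(M)|\leq\frac12\sum_{j=1}^n\sinh|s_j|.
\]
Since $\sum s_j=0$, the positive $s_j$ add up to some $S\geq0$ and the negative
ones to $-S$. Applying \eqref{sinh} to each of the two groups gives
$|\tau(M)|\leq\sinh S$. At most $n-1$ of the $s_j$ are positive, and none
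exceeds $\log\rho(M)$, so $S\leq r(M)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Take a singular value decomposition $A=PDQ$ with $P,Q\in G$. Then
$\rho(AX)=\rho(DQXP)$, and $X\mapsto QXP$ preserves Haar measure. We may
therefore assume that
\[
A=\diag(e^{t_1},\dots,e^{t_n}),\qquad t_j\in\reals,\quad t_1=\log\|A\|\geq0.
\]
For $X\in G$ we have $(AX)^{-1}=X^*A^{-1}$, whose diagonal entries are
$e^{-t_j}\overline{x_{jj}}$. Thus
\begin{equation}\label{linear}
\tau(AX)=\frac12\sum_{j=1}^n x_{jj}\sinh t_j.
\end{equation}
Let $R=\diag(-1,1,\dots,1)\in G$. Replacing $X$ by $RX$ changes the sign of the
first term of \eqref{linear} and leaves the others alone, so
\[
\tau(AX)-\tau(ARX)=x_{11}\sinh t_1.
\]
As $|x_{11}|\leq1$, Lemma \ref{key} and \eqref{sinh} give
\begin{equation}\label{chain}
\begin{aligned}
\sinh(|x_{11}|\,t_1)\leq|x_{11}|\sinh t_1
&\leq\sinh r(AX)+\sinh r(ARX)\\
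&\leq\sinh\bigl(r(AX)+r(ARX)\bigr).
\end{aligned}
\end{equation}
Since $\sinh$ is increasing, \emph{every} $X\in G$ satisfies
\[
\log\rho(AX)+\log\rho(ARX)\geq\frac{|x_{11}|}{n-1}\log\|A\|.
\]
Now integrate over $G$. The two terms on the left have the same integral, and
the inequality of the theorem follows. Finally, the first column of $X$ is
uniformly distributed on the unit sphere, so
$m_G\geq\int_G|x_{11}|^2\,dX=1/n$. \qed

\begin{remark}
In fact $m_G\geq\sqrt{2/(\pi n)}$, so the constant in Theorem \ref{main} is at
least $(2\pi)^{-1/2}n^{-3/2}$. To see this, let $g$ be a standard real or
complex Gaussian vector, with $\mathbb{E}|g_1|^2=1$. Its length and direction
are independent, so $\mathbb{E}|g_1|=m_G\,\mathbb{E}\|g\|\leq m_G\sqrt n$. The
left side is $\sqrt{2/\pi}$ in the real case and $\sqrt\pi/2>\sqrt{2/\pi}$ in the
complex case.
\end{remark}

\begin{remark}
It is also shown in \cite{rivin} that the spherical integral in Question
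\ref{q} is positive unless $A$ is orthogonal. For completeness we recall the
proof, which is due to O.~Hijab. With $A$ diagonal as above, concavity of the
logarithm gives $\log\|Au\|\geq\sum t_ju_j^2$. The right side has mean
$\frac1n\sum t_j=0$, and the inequality is strict for almost every $u$ unless
the $t_j$ are all equal, and hence all zero.
\end{remark}

\section{Proof of Theorem \ref{special}}\label{rotations}

In the decomposition $A=PDQ$ we have $\det P\det Q=1$. Replacing $P$ and $Q$ by
$PE^{-1}$ and $EQ$, where $E=\diag(\det P,1,\dots,1)$, puts both in $G$. So we
may again take $A$ diagonal.

The reflection $R$ is no longer in $G$, and we use three half-turns instead. Let
$R_{ij}\in G$ change the signs of the $i$th and $j$th coordinates. Then
\[
I+R_{23}-R_{12}-R_{13}=\diag(4,0,\dots,0),
\]
so by \eqref{linear},
\[
\tau(AX)+\tau(AR_{23}X)-\tau(AR_{12}X)-\tau(AR_{13}X)=2x_{11}\sinh t_1.
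\]
Discarding the factor $2$ and arguing as in \eqref{chain} with four terms, we
get
\[
r(AX)+r(AR_{23}X)+r(AR_{12}X)+r(AR_{13}X)\geq|x_{11}|\,t_1.
\]
The four terms have the same integral over $G$, and $m_G\geq1/n$ as before.
\qed

\section{What about other measures?}\label{measures}

Measures other than Haar measure are discussed in \cite{bpsw,lssw,rivin}. Lemma
\ref{key} shows that neither invariance nor absolute continuity is needed: a
suitable measure with $n^2$ atoms will do.

\begin{theorem}
Let $n\geq2$, and let $\nu$ be a probability measure on $O_n$ whose support
spans the vector space $M_n(\reals)$. Then there is $C_\nu>0$ such that
\[
\int\log\rho(AX)\,d\nu(X)\geq C_\nu\log\|A\|
\quad\text{for all }A\in SL(n,\reals).
\]
The analogous statement holds for $U_n$ over $\cx$.
\end{theorem}

\begin{proof}
By hypothesis $B\mapsto\int|\tr BX|\,d\nu(X)$ is a norm on matrices, so it is at
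least $\delta\|B\|$ for some $\delta>0$. We may assume $t=\log\|A\|>0$. Put
$B=\frac12(A-(A^*)^{-1})$. Then $\tau(AX)=\frac12\tr BX$, and the singular value
decomposition of $A$ shows that $\|B\|\geq\sinh t$. The number
$c=|\tr BX|/(n\|B\|)$ lies in $[0,1]$, so
\[
\sinh(ct)\leq c\sinh t\leq\frac{|\tr BX|}{n}\leq|\tau(AX)|\leq\sinh r(AX).
\]
Thus $r(AX)\geq ct$, and integration gives the result with
$C_\nu=\delta/(n(n-1))$.
\end{proof}

\section{What happens in the plane?}\label{two}

Let $A=\diag(e^t,e^{-t})$ with $t>0$. A rotation of the plane has
$x_{11}=x_{22}$, so \eqref{linear} vanishes identically on $SO_2$ and gives no
information. Indeed, the formula of Avila and Bochi \cite[Theorem 2]{ab},
applied to a single matrix, reads
\[
\int_{SO_2}\log\rho(AX)\,dX=\log\cosh t.
\]
This is $O(t^2)$ as $t\to0$, so Theorem \ref{special} fails for $SO_2$, as Rivin
observed.

If instead $X$ is a reflection, then $AX$ has determinant $-1$ and trace
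$2x_{11}\sinh t$. Its eigenvalues are real, and
\[
\log\rho(AX)\leq\sinh\log\rho(AX)=|x_{11}|\sinh t.
\]
The mean of $|x_{11}|$ over either component of $O_2$ is $2/\pi$. Therefore
\[
\int_{O_2}\log\rho(AX)\,dX\leq\frac12\log\cosh t+\frac1\pi\sinh t
=\frac t\pi+O(t^2).
\]
Hence the constant $1/\pi$ which Theorem \ref{main} gives for $O_2$ cannot be
improved.

\end{document}
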